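\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sb}{\mathcal{S}}
\newcommand{\bnx}{b_n^x}
\newcommand{\dl}{\delta_L}
\newcommand{\dr}{\delta_R}
\newcommand{\kl}{\kappa_L}
\newcommand{\kr}{\kappa_R}
\newcommand{\kk}{\kappa_{LR}}
\newcommand{\cu}{\mathord{\cup}}
\newcommand{\ca}{\mathord{\cap}}
\newcommand{\word}[1]{\,\fbox{\texttt{#1}}\,}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\begin{document}

\title[A recursion for cell module homomorphisms]{A recursion for cell
module homomorphisms in the symplectic blob algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the four families of homomorphisms between
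cell modules of the symplectic blob algebra, found by Green, Martin and
Parker, exist. A recursion without denominators produces a vector killed
by all the generators but one. The action of the last generator is
measured by a single scalar, and the families come from its factors.
The proof works over any field, and the parameters need not be invertible.
\end{abstract}

\maketitle

\section*{Introduction}

The \emph{symplectic blob algebra} $\bnx$ of \cite{MGP} is spanned by
Temperley--Lieb diagrams that may carry blobs on both sides. It contains
the blob algebra of \cite{MS}, and is a finite-dimensional quotient of the
two-boundary Temperley--Lieb algebra studied in \cite{GN}.

The main result of Green, Martin and Parker \cite{GMP} is the existence of
four families of non-zero homomorphisms between its cell modules
(Theorems 4.1.4, 4.1.6, 4.1.7, 4.2.11, 4.2.12 and 4.3.5 there). These maps
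are an input to the determination of the blocks in \cite{KMP}. The algebra
has since been shown to be graded cellular \cite{BDDMP}, but we know of no
second proof that the four families exist.

The proof in \cite{GMP} treats the families separately. The first two are
deduced from a theorem of Cox, Graham and Martin \cite{CGM} on the blob
algebra. Each of the other two has its own hook formula, which is verified
by a sequence of reductions on diagrams, a case analysis and an appendix.
Globalisation functors then carry the maps to higher rank.

Here all four families come from one recursion, which adds one vertex at a
time to a combination of half diagrams. A short induction
(Lemma~\ref{lem:main}) shows that the result is killed by every generator
except the right blob, and by that one too if a certain sum vanishes. The
sum factorises (Lemma~\ref{lem:sum}). Its factors give families two, three
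and four, and family one is the mirror image of family two. The proof takes
only the definitions of the algebra and its cell modules from the
literature. The printed statements in \cite{GMP} contain one misprint and
one false boundary case; see \S\ref{ss:compare}.

Several ingredients are known. The calculus of cut lines is that of
\cite{MGP} and \cite[\S\S3.1, 4.2]{GN}; see also \cite[\S2.1]{KMP}.
Homomorphisms are obtained from vectors killed by all caps in
\cite{GL,CGM}. Our recursion is a form, with denominators cleared, of the
single-clasp expansion of the Jones--Wenzl projector \cite{FK,Mor}; see
\cite{Shi} for type $B$. The idea of first adapting to the left blob algebra
and then examining the right blob underlies the orthogonal basis of
\cite{GN}. Removing a common factor before specialising is a standard
device, also used in \cite[Lemma 4.2.1]{GMP}. Our contribution is to let
the new lines in the single-clasp expansion end on the right wall. The
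expansion then reproduces itself under the right-hand cap (equation
\eqref{eq:key}), and this replaces all the hook calculations.

Section~\ref{sect:review} recalls the algebra and its cell modules.
Section~\ref{sect:tools} reduces the problem to finding singular vectors.
Section~\ref{sect:homs} states and proves the theorem, and matches it with
the statements of \cite{GMP}.

\section{Review of $\bnx$ and its cell modules}\label{sect:review}

\subsection{Notation}
Fix a field $k$ and $q\in k^\times$, and write $\N=\{0,1,2,\dots\}$. Put
$[x]=(q^x-q^{-x})/(q-q^{-1})$. For integral $x$ this is read as a Laurent
polynomial in $q$. If $q^2\ne1$ we also allow formal exponents $w_1,w_2$,
with $q^{w_1},q^{w_2}$ any elements of $k^\times$. We have
\begin{equation}\label{eq:q}
[x-1]+[x+1]=[2][x],\qquad [x+1][y+1]-[x][y]=[x+y+1].
\end{equation}
Taking $y=-x$ shows that $[x]$ and $[x+1]$ are never both zero.

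\subsection{Definition}
The algebra $\bnx$ has parameters $\delta,\dl,\dr,\kl,\kr,\kk\in k$. It is
generated by the Temperley--Lieb diagrams $e_1,\dots,e_{n-1}$, the identity
diagram $e$ with a left blob on its first line, and the identity diagram $f$
with a right blob on its last line. Products are formed by stacking. A plain
loop is removed with a factor $\delta$, and a loop with one left blob with a
factor $\kl$. Two consecutive left blobs on a line merge with a factor $\dl$.
Right blobs behave likewise, with $\kr$ and $\dr$. The remaining rules
\cite{MGP} involve $\kk$. They apply only to diagrams with no undecorated
propagating line, and play no part in the proof.

We use the parametrisation of \cite[\S4]{GMP}, with $\kk$ arbitrary:
\begin{equation}\label{eq:par}
\delta=-[2],\qquad (\dl,\kl)=(-[w_1],[w_1+1]),\qquad
(\dr,\kr)=(-[w_2],[w_2+1]).
\end{equation}
Replacing $w_i$ by $-w_i-1$ exchanges the two entries of the corresponding
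pair.

\subsection{Cell modules}
The cell modules $\Sb_n(\lambda)$ are indexed by
$\Lambda_n=\{-n,\dots,n-1\}$. For $\lambda\ne0$, a basis consists of the
upper halves of diagrams with $|\lambda|$ undecorated propagating lines, in
which there is a further propagating line with a left blob exactly when
$\lambda>0$. There is a further one with a right blob exactly when the parity
of $n$ requires it. The algebra acts by stacking on top, and the result is
zero if the number of undecorated propagating lines falls.

Given $n$ and $\lambda\ne0$, put $\omega_1=-w_1-1$ if there is a propagating
line with a left blob, and $\omega_1=w_1$ otherwise. Define $\omega_2$ from
$w_2$ and the right blob in the same way. The four possibilities are listed
in Table~\ref{tab}.

\section{Organisational tools: cut lines and singular vectors}
\label{sect:tools}

\subsection{Cut lines}\label{ss:cut}
A \emph{picture} is a finite set of disjoint lines and loops in a rectangle,
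up to isotopy. Lines may end on the top, on the bottom, or on the left and
right \emph{walls}. For $s\ge1$, an \emph{$(n,s)$ half diagram} is a picture
with $n$ top and $s$ bottom endpoints and no loops, in which every line has
an end on the top.

The following pictures consist of one special line together with lines
running from top to bottom. In the \emph{cup} $\cu_i$ the special line joins
top vertices $i$ and $i+1$. In the cup $\cu_L$ it joins the first top vertex
to the left wall, and in $\cu_R$ the last top vertex to the right wall. The
\emph{caps} $\ca_i,\ca_L,\ca_R$ are their reflections in a horizontal line.
We write $PQ$ for $P$ stacked on $Q$.

The endpoints on a wall divide it into segments. We label the segments
alternately by the two entries of a pair of scalars. The wall \emph{reads}
$(\alpha,\alpha')$ from the top if its labels from the top are
$\alpha,\alpha',\alpha,\dots$. From the bottom it then reads
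$(\alpha,\alpha')$ or $(\alpha',\alpha)$, according as it has an even or odd
number of endpoints. When a picture is stacked on a labelled one, the labels
are continued upwards.

A labelled picture with $s\ge1$ bottom endpoints is evaluated as a multiple
of a half diagram by three rules.
\begin{enumerate}
\item[(R1)] It is zero unless every bottom endpoint is joined to the top.
\item[(R2)] A loop is removed with a factor $\delta$.
\item[(R3)] A line joining consecutive endpoints of a wall is removed, with
the label between them as factor.
\end{enumerate}
A picture that survives (R1) has no line from one wall to the other. The
segments merged by (R3) have the same label, so a line with both ends on one
wall always contributes the label just below its upper end. Hence the order
of removal is immaterial. Also, a picture killed by (R1) is still killed when
another is stacked on it. So a stack may be evaluated in stages, and pictures
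act on linear combinations of labelled half diagrams. All this holds with
labels in any commutative $k$-algebra, and commutes with specialisation.

The next description is standard \cite{MGP,GN}. We include the proof to fix
the labels.

\begin{lem}\label{lem:cut}
For $\lambda\ne0$, the module $\Sb_n(\lambda)$ has as basis the
$(n,|\lambda|)$ half diagrams whose number of endpoints on the left wall is
odd if $\lambda>0$ and even if $\lambda<0$. The walls read $(\dl,\kl)$ and
$(\dr,\kr)$ from the top, and $e$, $e_i$, $f$ act as $\cu_L\ca_L$,
$\cu_i\ca_i$, $\cu_R\ca_R$.
\end{lem}
\begin{proof}
Pull each blob to its wall and cut the line there, so that the blob becomes
two consecutive endpoints. For a decorated propagating line, discard the
lower piece. To invert this, rejoin the endpoints on each wall in pairs from
the top, and continue a left-over line through a blob to the bottom. This
identifies the bases. Cutting the generators gives the stated products.

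Now stack a generator on a basis element. A segment of the left wall between
the two halves of one blob has label $\kl$, and one between successive blobs
has label $\dl$. Thus (R3) gives the rules for a loop with one blob and for
merging two blobs. The same holds on the right. The number of undecorated
propagating lines falls exactly when one of them is joined to another or runs
into a blob, and this is (R1).
\end{proof}

With the parameters \eqref{eq:par}, the walls of $\Sb_n(\lambda)$ therefore
read $(-[\omega_1],[\omega_1+1])$ and $(-[\omega_2],[\omega_2+1])$ from the
bottom.

\subsection{Singular vectors}
A linear combination of $(t,s)$ half diagrams is \emph{even} (or \emph{odd})
if each of its diagrams has an even (or odd) number of endpoints on the left
wall. It is \emph{left singular} if it is killed by
$\ca_L,\ca_1,\dots,\ca_{t-1}$, and \emph{singular} if it is also killed by
$\ca_R$.

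\begin{lem}\label{lem:hom}
Let $\sigma t\in\Lambda_n$, where $\sigma=\pm1$, and let $1\le s\le t$. Let
$v\ne0$ be a singular combination of $(t,s)$ half diagrams, whose walls read
from the top what the walls of $\Sb_n(\sigma t)$ read from the bottom. Then
$E\mapsto Ev$ is a non-zero homomorphism from $\Sb_n(\sigma t)$ to
$\Sb_n(\sigma s)$ if $v$ is even, and to $\Sb_n(-\sigma s)$ if $v$ is odd.
\end{lem}
\begin{proof}
The labels of $E$ and $v$ fit together, and $Ev$ lies in the stated module by
Lemma~\ref{lem:cut}. Let $g$ be a generator and $E$ a basis element. If the
picture $gE$ survives (R1), then $(gE)v=g(Ev)$, since both are the value of
the same stack. Otherwise $gE$ is zero in $\Sb_n(\sigma t)$, and the picture
has a line from the bottom to the bottom or to a wall. After (R2) and (R3)
have been applied, an innermost such line is a cap. This cap kills $v$, so
$g(Ev)=0$ as well.

Finally, $\Sb_n(\sigma t)$ has a basis element $E=\cu_L^{\,i}\cu_R^{\,j}$ with
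$i+j=n-t$ and $i\in\{0,1\}$. Cups send distinct half diagrams to distinct half
diagrams, so $Ev\ne0$.
\end{proof}

\section{The four families of homomorphisms}\label{sect:homs}

\subsection{Construction of the homomorphisms}

\begin{thm}\label{thm:main}
Take $\bnx$ with parameters \eqref{eq:par}. Let
$\lambda=\sigma t\in\Lambda_n$, where $\sigma=\pm1$ and $t\ge1$, and let
$c\in\N$. There is a non-zero homomorphism $\Sb_n(\lambda)\to\Sb_n(\mu)$ in
each of the following cases:
\[
\begin{array}{llll}
\textup{(I)}   & [\omega_1-c]=0,              & t>2c+1, & \mu=-\sigma(t-2c-1);\\
\textup{(II)}  & [\omega_2-c]=0,              & t>2c+1, & \mu=\sigma(t-2c-1);\\
\textup{(III)} & [\omega_1+\omega_2-t+c+1]=0, & t>2c,   & \mu=\sigma(t-2c);\\
\textup{(IV)}  & [c]=0,                       & t>2c,   & \mu=\sigma(t-2c).
\end{array}
\]
Moreover $(\dl,\kl)$ may be any element of $k^2$ in \textup{(II)} and
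\textup{(IV)}, and $(\dr,\kr)$ may be any element of $k^2$ in \textup{(I)} and
\textup{(IV)}.
\end{thm}

We set up the recursion and prove three lemmas about it. Fix $1\le s\le t$.
Let $(a_j)_{j\ge0}$ and $(b_j)_{j\ge0}$ be solutions, in a commutative
$k$-algebra, of
\begin{equation}\label{eq:rec}
x_{j-1}+\delta x_j+x_{j+1}=0 .
\end{equation}
The main example is $a_j=[\omega_1+1-j]$ and $b_j=[\omega_2+1-j]$.

Let $M_j$ be the free module on the $(j,s)$ half diagrams. We give all these
diagrams the same readings from the bottom, chosen so that the even diagrams
in $M_t$ read $(-a_1,a_0)$ on the left and $(-b_1,b_0)$ on the right, from the
top. For any $j$, an even diagram in $M_j$ then reads $(-a_1,a_0)$ on the
left, and the top label of its right wall is
\[
\beta_j=\begin{cases}-b_1&\text{if $t-j$ is even,}\\
b_0&\text{if $t-j$ is odd.}\end{cases}
\]
So for even $u\in M_j$, rule (R3) gives
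\begin{equation}\label{eq:wall}
\ca_L\cu_L^2u=-a_1\cu_Lu,\qquad \ca_1\cu_L^2u=a_0u,\qquad
\ca_R\cu_Ru=\beta_{j+1}u .
\end{equation}
A cap slides down past any cup that it does not touch. For a cap and a cup
that do touch, along a row of $j$ vertices, we have
\begin{equation}\label{eq:iso}
\begin{gathered}
\ca_i\cu_i=\delta,\qquad \ca_i\cu_{i\pm1}=1,\\
\ca_L\cu_1=\cu_L,\qquad \ca_1\cu_L=\ca_L,\qquad
\ca_R\cu_{j-1}=\cu_R,\qquad \ca_{j-1}\cu_R=\ca_R .
\end{gathered}
\end{equation}

Define
\[
X_j=\cu_L^2+\sum_{i=1}^{j-1}a_i\cu_i\;:\;M_{j-2}\to M_j,
\qquad
T_j=a_j\cu_R+X_j\ca_R\;:\;M_{j-1}\to M_j .
\]
Let $v_s\in M_s$ be the diagram of $s$ vertical lines, and put
\[
v_j=T_jv_{j-1}\qquad(j>s).
\]
Every $v_j$ is even, and $v_s$ is singular by (R1).

\begin{lem}\label{lem:X}
Let $j\ge s+2$ and let $u\in M_{j-2}$ be even and left singular. Then $X_ju$
is killed by $\ca_L,\ca_1,\dots,\ca_{j-2}$, and $\ca_{j-1}X_ju=-a_ju$.
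\end{lem}
\begin{proof}
Apply one of these caps to a term of $X_ju$. If it does not touch the new
lines, it slides down and kills $u$. Also
$\ca_2\cu_L^2u=\cu_L\ca_Lu=0$. By \eqref{eq:wall} and \eqref{eq:iso} the
remaining terms give
\begin{align*}
\ca_LX_ju&=(-a_1+a_1)\cu_Lu,\\
\ca_iX_ju&=(a_{i-1}+\delta a_i+a_{i+1})u\qquad(1\le i\le j-2),\\
\ca_{j-1}X_ju&=(a_{j-2}+\delta a_{j-1})u .
\end{align*}
Now use \eqref{eq:rec}.
\end{proof}

\begin{lem}\label{lem:main}
For $j>s$ the vector $v_j$ is left singular, and
\[
\ca_Rv_j=\gamma_jv_{j-1},\qquad\text{where}\quad
\gamma_j=\sum_{i=s+1}^{j}a_i\beta_i .
\]
\end{lem}
\begin{proof}
For $v_{s+1}=a_{s+1}\cu_Rv_s$ this follows from \eqref{eq:wall} and
\eqref{eq:iso}, because $v_s$ is singular. Let $j\ge s+2$ and put
$u=\ca_Rv_{j-1}$, so that
\[
v_j=a_j\cu_Rv_{j-1}+X_ju .
\]
By induction $v_{j-1}$ and $u=\gamma_{j-1}v_{j-2}$ are left singular. The caps
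$\ca_L,\ca_1,\dots,\ca_{j-2}$ slide past $\cu_R$ and so kill the first term.
They kill the second by Lemma~\ref{lem:X}. That lemma and \eqref{eq:iso} also
give $\ca_{j-1}v_j=a_ju-a_ju=0$.

The cap $\ca_R$ slides past every term of $X_j$ except the last, and
$\ca_R\cu_{j-1}=\cu_R$. Thus
\begin{equation}\label{eq:key}
\ca_RX_j=X_{j-1}\ca_R+a_{j-1}\cu_R=T_{j-1}.
\end{equation}
Hence
$\ca_Rv_j=a_j\beta_jv_{j-1}+\gamma_{j-1}T_{j-1}v_{j-2}=\gamma_jv_{j-1}$.
\end{proof}

\begin{lem}\label{lem:sum}
We have
\[
\gamma_t=\begin{cases}
[c]\,(a_{t-c}\,b_0-a_{t-c+1}\,b_1)&\text{if } t-s=2c,\\
-a_{t-c}\,b_{c+1}&\text{if } t-s=2c+1 .
\end{cases}
\]
\end{lem}
\begin{proof}
Any solution of \eqref{eq:rec} satisfies
\[
x_{p-c+1}+x_{p-c+3}+\dots+x_{p+c-1}=[c]x_p,\qquad
x_{c+1}=[c+1]x_1-[c]x_0 .
\]
Indeed, in each identity both sides satisfy \eqref{eq:rec} as functions of
$c$, and they agree for $c=0,1$. Split the sum $\gamma_t$ according to the
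parity of $i$. If $t-s=2c$ we obtain $[c]a_{t-c}b_0-[c]a_{t-c+1}b_1$. If
$t-s=2c+1$ we obtain $a_{t-c}([c]b_0-[c+1]b_1)=-a_{t-c}b_{c+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider first (II), (III) and (IV), and put $s=|\mu|$. Let $(-a_1,a_0)$ and
$(-b_1,b_0)$ be what the walls of $\Sb_n(\lambda)$ read from the bottom, and
extend both sequences by \eqref{eq:rec}. If the left parameters have the form
\eqref{eq:par} then $a_j=[\omega_1+1-j]$, and if the right ones do then
$b_j=[\omega_2+1-j]$. By \eqref{eq:q} the three hypotheses say, respectively,
\begin{equation}\label{eq:cond}
b_{c+1}=0,\qquad a_{t-c}\,b_0-a_{t-c+1}\,b_1=0,\qquad [c]=0 .
\end{equation}
Each makes $v_t$ singular, by Lemmas~\ref{lem:main} and~\ref{lem:sum}.

As $v_t$ could be zero, we run the recursion over $k[z]$ instead, with the
solution $\tilde a_j=a_j+zq^j$ of \eqref{eq:rec}. In (II) and (IV) take
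$\tilde b_j=b_j$. In (III) the scalars $a_{t-c}$ and $a_{t-c+1}$ are not both
zero, so $(b_0,b_1)=\rho\,(a_{t-c+1},a_{t-c})$ for some $\rho\in k$. Here take
the solution with
$(\tilde b_0,\tilde b_1)=\rho\,(\tilde a_{t-c+1},\tilde a_{t-c})$. In each case
the relevant equation of \eqref{eq:cond} still holds, so the resulting vector
$\tilde v_t$ is singular.

Every diagram in the image of $X_j$ has a line joining two top vertices or
ending on the left wall. So the coefficient of $\cu_R^{\,t-s}v_s$ in
$\tilde v_t$ is $\tilde a_{s+1}\cdots\tilde a_t$, a non-zero polynomial.
Divide $\tilde v_t$ by the highest power of $z$ dividing all its coefficients.
The quotient is singular, since the $M_j$ are free over $k[z]$. Setting $z=0$
gives a non-zero even singular vector with the original labels, and
Lemma~\ref{lem:hom} applies.

For (I), take the vector constructed in (II) with the labels of the two walls
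interchanged. It is even and $t-s$ is odd, so each of its diagrams has an odd
number of endpoints on the right wall. Its left-right mirror image is a
non-zero odd singular vector with the required labels, and
Lemma~\ref{lem:hom} applies again.
\end{proof}

\begin{eg}
Write \texttt{|} for a line to the bottom, \texttt{()} for a line joining two
top vertices, and an unmatched \texttt{)} or \texttt{(} for a line to the left
or right wall. For $s=1$ and $t=3$ we have $v_2=a_2\word{|(}$ and
\[
v_3=a_2a_3\word{|((}
+a_2b_0\Bigl(\word{))|}+a_1\word{()|}+a_2\word{|()}\Bigr).
\]
Here $\gamma_3=a_2b_0-a_3b_1$. So after removing the common factor $a_2$ we
obtain a map $\Sb_3(-3)\to\Sb_3(-1)$ whenever $[w_1+w_2-1]=0$. At
$(w_1,w_2)=(1,0)$ we have $a_2=0$, which shows why the variable $z$ is used.
\end{eg}

\subsection{Comparison with the original statements}\label{ss:compare}

Table~\ref{tab} shows which statement of \cite{GMP} each case of
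Theorem~\ref{thm:main} gives. In \cite{GMP}, $q$ is a primitive $2l$th root of
unity. In families one and two there, $t=m+u$ with $u>m\ge0$, the hypothesis
is $\omega_i\equiv m\pmod{2l}$, and the target has label
$\pm(2u-t-1)=\pm(t-2m-1)$. We take $c=m$. In families three and four, their
$m$ is our $t$. Family four is the case $c=l$, and its hypothesis that $w_1$
and $w_2$ are not integers is not needed.

\begin{table}[ht]
\[
\begin{array}{cc|cc|llll}
\lambda&n-t&\omega_1&\omega_2&
\text{(I)}&\text{(II)}&\text{(III)}&\text{(IV)}\\ \hline
-t&\text{even}&w_1&w_2&
\text{4.1.4(i)}&\text{4.1.5}&\text{4.2.11(i)}&\text{4.3.5(i)}\\
-t&\text{odd}&w_1&-w_2-1&
\text{4.1.4(i)}&\text{4.1.6(i)}&\text{4.2.12(ii)}&\text{4.3.5(i)}\\
t&\text{odd}&-w_1-1&w_2&
\text{4.1.4(ii)}&\text{4.1.6(ii)}&\text{4.2.12(i)}&\text{4.3.5(ii)}\\
t&\text{even}&-w_1-1&-w_2-1&
\text{4.1.4(ii)}&\text{4.1.7}&\text{4.2.11(ii)}&\text{4.3.5(ii)}
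\end{array}
\]
\caption{The values of $\omega_1,\omega_2$, and the corresponding theorems of
\cite{GMP}.}\label{tab}
\end{table}

Two corrections to the printed statements are needed. First, the target
$\Sb_n(m+2c)$ in \cite[Theorem 4.2.12(i)]{GMP} is a misprint for
$\Sb_n(m-2c)$, which is what the proof there produces.

Second, families one and two formally allow $u=m+1$, where the target is
$\Sb_n(0)$. The argument in \cite{GMP} needs an undecorated propagating line
in the target, and \cite[\S6]{GMP} sets aside maps to $\Sb_n(0)$ as depending
on $\kk$. This case has to be excluded, because the assertion is false there.

\begin{rem}
Take $n=t=3$, $m=w_1=1$ and any $\kk\ne0$, so that $\dl=-1$ and $\kl=-\delta$.
We show that there is no non-zero map $\Sb_3(-3)\to\Sb_3(0)$. Put $d=ee_2$, so
that $de_1fd=\kk d$. The module $\Sb_3(0)=b_3^xd$ has a basis consisting of
$d$, $e_1d$, $ee_1d$, $e_2e_1fd$ and their images under $f$. Let $v$ be killed
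by all the generators. From $fv=0$ we get
\[
v=(f-\dr)(x_1d+x_2e_1d+x_3ee_1d+x_4e_2e_1fd),\qquad x_i\in k .
\]
Then $ev=0$ gives $x_2=x_3$ and $x_1=\kk x_4$, and $e_1v=0$ gives $x_1=0$. So
$x_4=0$ and $e_2v=x_2(e_2e_1fd+\kk d)$, which forces $v=0$.

All six parameters can be invertible here. In that case the failure persists
for $n>3$, since globalisation at the right wall is fully faithful and
preserves the labels of cell modules \cite[Proposition 8.2.10]{MGP}. The
mirror image is a counterexample for family two.
\end{rem}

\section{Concluding remarks}

The four families have a common source in the sum $\gamma_t$. In particular
families three and four, which need different hook formulae in \cite{GMP},
come from the same vector. They correspond to the two factors of
$[c]\,[\omega_1+\omega_2-t+c+1]$.

Our maps are described by the product $T_t\cdots T_{s+1}$. We neither use nor
rederive the hook formulae for individual coefficients, which are the means of
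proof in \cite{GMP}. The application there to the minimal quasi-hereditary
poset needs only the existence of the maps between cell modules with non-zero
labels, and Theorem~\ref{thm:main} supplies these.

\end{document}
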